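# A Short Proof of Sub-Constant Time Simulation for Population Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berenbrink, Hammer, Kaaser, Meyer, Penschuck, and Tran (ESA 2020) showed that $N\ge n$ interactions of a population protocol with $n$ agents and $q$ states can be simulated exactly in $O(Nq\sqrt{\log n/n})$ expected time and $O(q)$ words of memory. Their simulator samples the times at which agents are picked again, and its analysis rests on the birthday problem with many coincidences. We give a proof that needs neither ingredient. We fix the length of an epoch in advance and use one upper bound on the collision probability throughout the epoch. The interactions that need individual attention then form a Bernoulli process, and the runtime follows from linearity of expectation. The same estimate also proves the bound for the original simulator.

## 1 Introduction

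In the population model of Angluin et al. [2], anonymous finite-state agents compute by meeting in random pairs. The model describes sensor networks and well-mixed chemical systems. Its asymptotic behavior often becomes visible only in populations far too large to simulate one meeting at a time.

Berenbrink et al. [5] showed that an exact simulator can spend $o(1)$ time per interaction. Their algorithm MultiBatched postpones interactions between agents that have not yet been picked in the current *epoch*, and later evaluates them in bulk. Every other interaction is a *collision* and is handled individually. Collisions become more likely as the epoch proceeds, so both the distance to the next collision and the length of an epoch have nontrivial distributions.

We observe that neither distribution is needed. It is harmless to handle an interaction individually when it could have been postponed. We may therefore replace the collisions by a larger set of interactions, selected by independent and identical coin flips. We define the model in Section 1.1, state the results in Section 1.2, and discuss earlier work in Section 1.3.

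### 1.1 Formal Model Definition

A protocol consists of a set $Q$ of $q$ states and a transition function $\delta\colon Q\times Q\to Q\times Q$. An *urn* is a multiset of states, whose elements we call marbles. The operation $\mathrm{draw}(U)$ removes a uniformly random marble from the urn $U$ and returns its state.

A *configuration* is an urn $C$ with $n\ge2$ marbles, one per agent, given by its $q$ counts. An *interaction* draws an initiator $x$ and then a responder $y$ from $C$, and adds the two states of $\delta(x,y)$ to $C$. We write $C(t)$ for the configuration after $t$ interactions. A simulator is *exact* if, given $C(0)$ and $N$, its output has the distribution of $C(N)$. We abbreviate $[k]=\{1,\dots,k\}$.

**Model Assumptions.** We use the cost model of [5]. Evaluating $\delta$, arithmetic, logarithms, log-factorials, and uniform variates take constant time. Two standard generators are then available.

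- *Geometric.* The number $\mathrm{Geo}(p)$ of failures before the first success in independent trials of success probability $p$ takes constant time. It is $\lfloor\log V/\log(1-p)\rfloor$ for $V$ uniform in $(0,1)$, and $0$ if $p=1$.
- *Hypergeometric.* The number of white marbles among $k$ drawn without replacement from $a$ white and $b$ black ones can be sampled exactly in $O(1)$ expected time, uniformly in $a,b,k$ [9, 12].

Memory is counted in words. If $N$ and $q$ are polynomial in $n$, all counters have $O(\log n)$ bits, so $O(q)$ words correspond to the $O(q\log n)$ bits of [5].

We store an urn in $O(q)$ words and convert it from and to its counts in $O(q)$ time. Drawing or adding a marble takes $O(\tau)$ expected amortized time, where $1\le\tau\le q$. A balanced binary tree over $Q$ that stores subtree counts gives $\tau=1+\log_2 q$.

### 1.2 Our Contributions

The main theorem of [5] bounds the expected time of MultiBatched by $O(Nq\sqrt{\log n/n})$ for $q=\omega(\sqrt{\log n})$ and $q=o(\sqrt{n\log n})$, in the setting $N\gg n$. We prove the following in Sections 2 and 3.

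**Theorem 1.** *For all $n\ge 2$, $q$, and $N$, there is an exact simulator that uses $O(q)$ words and runs in expected time*
$$O\big(q^2+Nq\sqrt{\tau/n}\big).$$
*In particular, for $N\ge n$ and $q\le\sqrt{n\log n}$, binary trees give expected time $O(Nq\sqrt{\log n/n})$.*

**Fixed Epochs.** The proof in [5] derives the distribution of the distance between collisions and inverts it numerically. It then obtains the expected epoch length from a limit theorem of Arratia, Garibaldi, and Kilian [3]. We replace these steps by a geometric variate and the one-line union bound (2). Our proof includes the exactness of the whole simulator and relies only on the two generators above.

**The Original Simulators.** In Section 4, the same union bound yields the runtimes stated in [5] for MultiBatched itself and for its one-collision variant Batched.

**Dynamic Urns.** Binary trees suffice for the main theorem. For completeness, Appendix A also gives a short proof of the guarantees of the Dynamic Alias Table of [5], without its assumption of at least $k^2$ marbles.

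**Theorem 2.** *An urn with $k$ colors can be stored in $O(k)$ words and converted from and to its counts in $O(k)$ time. Sampling with replacement takes expected constant time, drawing takes expected amortized constant time, and adding a marble takes amortized constant time.*

This gives $\tau=1$, so the time in Theorem 1 becomes $O(q^2+Nq/\sqrt n)$.

### 1.3 Related Work

The closest work is [5]. We take two ideas from it: representing an epoch by two urns and a counter of postponed interactions, and evaluating these interactions row by row with hypergeometric variates. Doty and Severson [6] implement MultiBatched in the package ppsim. Petrack and Doty [11] extend batching to chemical reaction networks, again by sampling distances between collisions.

Hintze and Penschuck [8] take a different route. As summarized in their abstract, they relate the interaction graph to a configuration model, sample its component structure, and use the components as an execution plan. For every fixed integer $j\ge2$ and $N\gg n$, they need $O(q^{2-2/j}n^{1/j})$ time per $n$ interactions. The case $j=2$ already removes the logarithm, and larger $j$ improve the dependence on $n$. Our contribution is thus a simpler argument rather than a better time bound.

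Dominating a varying event rate by a constant one is the *thinning* idea of Lewis and Shedler [10]. Jumping over failed trials with geometric variates is also standard, for example in random graph generation [4]. We are not aware of an earlier use of thinning for the collisions of a batched simulator.

Urns with constant-time operations are known from Hagerup, Mehlhorn, and Munro [7] and from Allendorf [1]. The structure in Appendix A is a variant of Allendorf's proposal array, which likewise needs no lower bound on the number of marbles.

## 2 Sequential Simulation

We first treat interactions one at a time, on a representation that allows us to postpone some of them. We use one property of a uniformly shuffled urn, which holds because all orders are equally likely.

> (∗) The marbles at any fixed distinct positions are distributed as successive draws from the urn. Given these marbles, the other positions hold a uniform shuffle of the rest.

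**Lazy Configurations.** A *lazy configuration* is a triple $L=(A,B,d)$ of two urns and an integer $0\le d\le|A|/2$. It stands for the urn $B$ together with the urn $A$, in which $d$ disjoint random pairs have yet to interact.

Formally, shuffle $A$ and $B$ independently into $a_1,a_2,\dots$ and $b_1,b_2,\dots$, and form the list
$$b_1,\dots,b_{|B|},\quad \delta(a_1,a_2),\dots,\delta(a_{2d-1},a_{2d}),\quad a_{2d+1},\dots,a_{|A|},\tag{1}$$
where each value of $\delta$ contributes two entries. The *expansion* $\langle L\rangle$ is the random multiset of these entries. If $L$ is itself random, the shuffles use fresh randomness. The first two parts of the list have total length $f(L)=|B|+2d$, which we call the *front*.

Algorithm 1 removes entries of the list without constructing it. It preserves $2d\le|A|$, since the second case of Take occurs only if $|A|>2d$.

**Algorithm 1.** One interaction on $L=(A,B,d)$.

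```
Take(u):                                    // 1 ≤ u ≤ |A| + |B|
    if u ≤ |B|:       return draw(B)
    if u > |B| + 2d:  return draw(A)
    (z, z') ← δ(draw(A), draw(A));  d ← d − 1
    if u − |B| is even:  swap z and z'
    add z' to B;  return z

Step(u, v):
    x ← Take(u);  y ← Take(v)
    add both states of δ(x, y) to B
```

Let $\Omega=[n]\times[n-1]$.

**Lemma 3.** *Let $L=(A,B,d)$ be a lazy configuration with $|A|+|B|=n$.*

- *(a) If $(u,v)$ is uniform in $\Omega$, then the expansion after $\mathrm{Step}(u,v)$ is distributed as the result of one interaction on $\langle L\rangle$.*
- *(b) If $(u,v)\in\Omega$ and $\min(u,v)>f(L)$, then $\mathrm{Step}(u,v)$ and the increment $d\gets d+1$ give the same distribution of the expansion.*
- *(c) Each of these two operations increases the front by at most $2$.*

*Proof.* (a) Fix $u$. Entry $u$ of (1) depends on one or two marbles at fixed positions of the shuffles. By (∗), we may identify them with the marbles drawn by $\mathrm{Take}(u)$, which then returns this entry. Given these marbles, (∗) also shows that the other entries form an expansion of the lazy configuration left behind. In the third case of Take, this is because the partner of entry $u$ is now known and joins $B$, while $d-1$ pairs remain.

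For uniform $u$, the call $\mathrm{Take}(u)$ therefore acts as a draw from $\langle L\rangle$, jointly for the state returned and the multiset that remains. Conditioned on its outcome, the same holds for $\mathrm{Take}(v)$ and the other $n-1$ entries. Finally, adding states to $B$ adds them to the expansion.

(b) From $f(L)<v\le n-1$ we get $|A|\ge2d+2$, so the increment is allowed. Both calls of Take draw from $A$. Hence Step applies $\delta$ to two draws from $A$ and leaves $d$ pending pairs among the rest. By (∗), the expansion of $(A,B,d+1)$ does the same, with $a_1$ and $a_2$ as the two draws.

(c) Take lowers the front by one in its first and third case and preserves it in the second. Adding two marbles to $B$, or one to $d$, raises it by two. ∎

## 3 Batch Processing

We now evaluate all pending pairs at once, and then skip over the increments.

**Evaluating Pending Pairs.** This step follows [5].

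**Lemma 4.** *A sample of $\langle L\rangle$ can be computed in $O(q^2)$ expected time using $O(q)$ words.*

*Proof.* Any number of marbles can be drawn from a vector of counts in $O(q)$ expected time. We go through the states in turn, and the number drawn in each state is hypergeometric given the earlier numbers.

Draw the $d$ initiators $a_1,a_3,\dots,a_{2d-1}$ from $A$ in this way. Next, for each state $x$, draw from what remains of $A$ one responder per initiator in state $x$. If $k$ of these responders have state $y$, add $k$ copies of both states of $\delta(x,y)$ to the output. Finally, add $B$ and the rest of $A$.

By (∗), the output is distributed as $\langle L\rangle$. There are $q+1$ bulk draws, and only one vector of responders is stored at a time. ∎

**Epochs of Fixed Length.** Suppose we start from $(C,\emptyset,0)$ and simulate $m\ge1$ interactions. By Lemma 3(c), the front never exceeds $2m$. So Lemma 3(b) applies at all times to every pair outside the fixed set
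$$S=\{(u,v)\in\Omega:\min(u,v)\le2m\},\qquad p=\frac{|S|}{|\Omega|}\le\frac{2m}{n}+\frac{2m}{n-1}\le\frac{6m}{n}.\tag{2}$$
The set $S$ is the disjoint union of the rectangles $\{u\le2m\}$ and $\{u>2m,\ v\le2m\}$ in $\Omega$. Hence computing $p$ and sampling uniformly from $S$ take constant time.

**Algorithm 2.** An epoch of $m$ interactions.

```
Epoch(C, m):
    (A, B, d) ← (C, ∅, 0);  r ← m           // r interactions remain
    loop:
        g ← Geo(p)
        if g ≥ r:  d ← d + r;  return a sample of ⟨(A, B, d)⟩
        d ← d + g;  r ← r − g − 1
        Step(u, v) for (u, v) uniform in S
```

**Lemma 5.** *$\mathrm{Epoch}(C,m)$ simulates $m$ interactions exactly, in $O(q^2+\tau m^2/n)$ expected time and $O(q)$ words.*

*Proof.* Consider the process that starts from $(C,\emptyset,0)$ and draws $m$ independent uniform pairs from $\Omega$. It calls Step for each pair in $S$ and increments $d$ for each other pair. By Lemma 3(a) and (b), every pair advances the distribution of the expansion by one interaction. By induction, the final expansion is distributed as the configuration $m$ interactions after $C$.

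The gaps between pairs in $S$ are independent $\mathrm{Geo}(p)$ variates, cut off at the end of the epoch. The pairs in $S$ are uniform and independent of the gaps and of each other. Algorithm 2 therefore carries out exactly this process, with consecutive increments added up.

By (2), the expected number of calls of Step is $mp\le6m^2/n$. Each call needs a constant number of urn operations. Setting up the urns and applying Lemma 4 take $O(q^2)$ expected time. We store only $O(1)$ urns and counters. ∎

*Proof of Theorem 1.* Let $m=\lceil q\sqrt{n/\tau}\,\rceil\le2q\sqrt{n/\tau}$. Run $\lceil N/m\rceil$ epochs of length $m$, shortening the last so that the lengths sum to $N$. By Lemma 5, this is exact, uses $O(q)$ words, and takes $O(q^2)$ expected time per epoch. The total is $O(q^2(1+N/m))=O(q^2+Nq\sqrt{\tau/n})$.

If $q\le\sqrt{n\log n}$, binary trees have $\tau=O(\log n)$. If also $N\ge n$, then $q^2\le q\sqrt{n\log n}\le Nq\sqrt{\log n/n}$. ∎

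## 4 Merging Batches

Theorem 1 changes the algorithm as well as its analysis. This section, which is not needed for Theorem 1, shows that (2) also bounds the runtime of the original algorithms.

**Epochs with $\rho$ Collisions.** The front counts the agents that have interacted in the current epoch. In our notation, a collision is thus a pair with $\min(u,v)\le f(L)$. MultiBatched calls Step for each collision and increments $d$ for each other pair. After $\rho$ collisions, or at time $N$, it ends the epoch and replaces $L$ by $(\langle L\rangle,\emptyset,0)$. This replacement preserves the distribution of the expansion, so exactness follows from Lemma 3. Batched is the case $\rho=1$.

With front $f$, the next $k$ pairs contain no collision with probability
$$\frac{(n-f)!}{(n-f-2k)!\,\big(n(n-1)\big)^{k}}$$
if $2k\le n-f$, and with probability $0$ otherwise. (In [5], runs are measured in independently drawn agents. Our formula counts interactions between distinct agents.) Binary search on this expression samples the distance to the next collision in $O(\log n)$ time, and the colliding pair is uniform on two rectangles. With urn operations in $O(\log n)$ time, an epoch therefore takes $O(\rho\log n+q^2)$ expected time, whatever happened before it.

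**Theorem 6.** *For every integer $\rho\ge1$, MultiBatched simulates $N$ interactions in expected time*
$$O\big((\rho\log n+q^2)(1+N/\sqrt{\rho n})\big).$$

*Proof.* Let $m=\lceil\sqrt{\rho n}\,\rceil$ and define $S$ by (2). Cut the sequence of $N$ pairs into $\lceil N/m\rceil$ windows of length at most $m$. Fix a window, and let $X$ be the number of its pairs that lie in $S$.

Of the epochs that begin in this window, all but the last also end in it. Their fronts stay at most $2m$, so each contains $\rho$ pairs in $S$. Hence at most $1+X/\rho$ epochs begin in the window. Since $\mathbb E[X]\le6m^2/n\le24\rho$, the expected total number of epochs is at most $25\lceil N/m\rceil$.

Whether an epoch is started depends only on the past. We may therefore multiply this bound by the bound on the expected time of an epoch. ∎

For $q\ge\sqrt{\log n}$, the choice $\rho=\lceil q^2/\log n\rceil$ gives $O(q^2+Nq\sqrt{\log n/n})$. As in the proof of Theorem 1, the first term is absorbed for $N\ge n$ and $q\le\sqrt{n\log n}$. This is the main theorem of [5] for its original algorithm. The choice $\rho=1$ gives the bound $O(N(q^2+\log n)/\sqrt n)$ for Batched whenever $N\ge\sqrt n$.

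## 5 Conclusions and Open Problems

Sub-constant time per interaction follows from balancing two costs. An epoch of $m$ interactions needs $O(q^2)$ time for its postponed pairs, and $O(m^2/n)$ individual steps in expectation. No finer information about collisions is required.

**Possible Extensions.** We have not implemented Algorithm 2. It executes some steps that MultiBatched would postpone but avoids numerical inversion, and experiments would show which effect dominates. It would also be interesting to find an equally short proof of the faster bounds of [8].

## Appendix A: Dynamic Urns

*Proof of Theorem 2.* We keep the marbles in an array of *boxes*. A box is a color together with a number of marbles between $1$ and a common capacity $w$. To *pack* an urn of $s$ marbles, set $w=\max\{1,\lceil s/(2k)\rceil\}$ and split each color into full boxes and at most one partial box. This creates at most $s/w+k\le3k$ boxes in $O(k)$ time.

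The three operations work as follows.

- To add a marble, append a new box containing only that marble.
- To sample, pick a uniform box, and accept its color with probability $c/w$ if the box holds $c$ marbles. Repeat until a color is accepted. Every marble is equally likely to be selected.
- To draw, sample and then remove one marble from the accepted box. If the box becomes empty, delete it by moving the last box into its place.

After every $k$ updates, sum the boxes by color and pack the urn again. There are never more than $4k$ boxes, so this costs $O(k)$ time, or $O(1)$ per update.

It remains to bound the number of trials. If $w=1$, every trial succeeds. If $w\ge2$, the last packing had $s>2k(w-1)$ marbles, and at least $s-k>k(2w-3)\ge kw/2$ marbles are present now. A trial therefore succeeds with probability at least $(kw/2)/(4kw)=1/8$. ∎
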